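\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Classification of short Gorenstein local algebras
via the square root of an operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elias and Rossi proved that Artinian Gorenstein local algebras with Hilbert
function $\{1,m,n,1\}$ are classified by non-degenerate cubic forms in $n$
variables. We give a short proof which treats $m=n$ and $m>n$ together. It
rests on a fact valid in every socle degree: among non-degenerate
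polynomials, the terms of degree at most two do not affect the isomorphism
class of the associated algebra. The isomorphism is a square root of the
operator comparing two bilinear forms.
\end{abstract}

\section{Introduction}

An Artinian local algebra usually carries more information than its
associated graded ring. Gorenstein algebras of socle degree three are an
exception. Over an algebraically closed field of characteristic zero, Elias
and Rossi showed that those with Hilbert function $\{1,n,n,1\}$ are
isomorphic to their associated graded rings (\cite{ER}, Theorem 3.3). More
generally, those with Hilbert function $\{1,m,n,1\}$ have an inverse system
generated by a cubic form in $n$ variables plus the squares of $m-n$ further
variables, and they are classified by this cubic (\cite{ER}, Theorem 4.1 and
Corollary 4.3). Consequences for Poincar\'e series and for smoothability in
the Hilbert scheme are drawn in \cite{CENR}.

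\medskip
The purpose of this paper is a simpler proof of the whole classification
(see Theorem \ref{main} and Corollaries \ref{graded} and \ref{cubics}). The
one substantial step is Theorem \ref{key}: two non-degenerate polynomials
which agree in degrees at least three define isomorphic algebras. Such
polynomials give two bilinear forms on the same space. The operator comparing
these forms fixes all products, and a square root of it is the required
isomorphism. Section 2 introduces the forms and Section 3 contains this
argument. In Section 4 it only remains to compute the Hilbert function of
the proposed normal form.

\medskip
Several approaches are known. The original one relies on Iarrobino's results
on the associated graded ring \cite{Ia} and on the ranks of two block
matrices, one for $m=n$ and one for $m>n$. For $m=n$, Jelisiejew gave a short
proof from his formula for the dual of an automorphism of the power series
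ring (\cite{Je}, Example 2.16). For $m>n$, Ananthnarayan, Celikbas, Laxmi and
Yang split off a connected summand of socle degree two \cite{ACLY}. The
closest work is that of Fels and Kaup, who treat all $m\ge n$ over any field
of characteristic zero. They construct a decomposition of the maximal ideal,
derive a grading from it, and present the algebra as glued from a cubic part
and a quadratic part (\cite{FK}, Section 6 and Proposition 7.5). The bilinear
form used below is classical, and recovering the algebra from it as in Lemma
\ref{form} is an idea found in \cite{FK}.

Our proof does not decompose the algebra. It needs no adapted basis, no
splitting of the quadratic part, no description of the action of
automorphisms on inverse systems, and no theory of Hilbert functions. The
square root is borrowed from matrix theory, where it shows that similar
complex symmetric matrices are orthogonally similar (\cite{Ga}, Chapter XI).
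Quadratic terms have been removed for other special classes of algebras in
\cite{CN} and \cite{Je}, but we know of no earlier statement of Theorem
\ref{key} in general.

\section{Inverse systems and bilinear forms}

As in \cite{ER}, the field $K$ is algebraically closed of characteristic
zero, and local $K$-algebras have residue field $K$. The Hilbert function of
an Artinian local algebra $(A,\m)$ is the sequence $\dim_K\m^i/\m^{i+1}$, and
its socle degree is the last $s$ with $\m^s\ne0$. The algebra is Gorenstein
when its socle $(0:\m)$ has dimension one.

Let $R=K[[x_1,\dots,x_m]]$, with maximal ideal $\M$, and let
$P=K[y_1,\dots,y_m]$. For $f\in R$ and $F\in P$ put
$$
f\circ F=f(\partial_{y_1},\dots,\partial_{y_m})F,\qquad
\langle f,F\rangle=(f\circ F)(0).
$$
Then $\langle fg,F\rangle=\langle g,f\circ F\rangle$, and the pairing
identifies the polynomials of degree at most $s$ with the linear functionals
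on $R/\M^{s+1}$. For $F\ne0$ set
$$
\Ann(F)=\{f\in R: f\circ F=0\},\qquad A_F=R/\Ann(F).
$$
The map $f\mapsto f\circ F$ identifies the $R$-module $A_F$ with $R\circ F$,
and the $i$-th power of its maximal ideal with $\M^i\circ F$. A linear change
of the $y_i$, together with the dual change of the $x_i$, does not alter the
isomorphism class of $A_F$.

Macaulay's correspondence says that \emph{the Artinian Gorenstein quotients
of $R$ of socle degree $s$ are the algebras $A_F$ with $\deg F=s$}
(\cite{Ia}, Lemma 1.2). We recall the reason. The socle of $R\circ F$ consists
of the constants, so $A_F$ is Gorenstein, of socle degree $\deg F$.
Conversely, let $R/I$ be Artinian Gorenstein, and write a functional on $R/I$
which is non-zero on the socle as $\langle-,F\rangle$. Then $\Ann(F)/I$ is an
ideal on which the functional vanishes. It does not contain the socle, so it
is zero.

Following \cite{ER}, we call $F$ \emph{non-degenerate} if $A_F$ has embedding
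dimension $m$, that is, if $\Ann(F)\subseteq\M^2$.

\medskip
Consider the ideal $J_F=\{f\in\M: f\circ F\text{ is constant}\}$. The
quotient $V_F=\M/J_F$ is a finite-dimensional commutative algebra without
identity.

\begin{lemma}\label{form}
Let $F\in P$ have degree at least two.
\begin{enumerate}
\item[(i)] The rule $b_F(\bar f,\bar g)=\langle fg,F\rangle$ defines a
non-singular symmetric bilinear form on $V_F$, and $b_F(uv,w)=b_F(u,vw)$.
\item[(ii)] The maximal ideal of $A_F$ is isomorphic to $V_F\oplus K$ with
the product
$$(u,\alpha)(v,\beta)=\bigl(uv,\,b_F(u,v)\bigr).$$
\item[(iii)] If $F$ is non-degenerate, then $J_F\subseteq\M^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\langle g,f\circ F\rangle=0$ for all $g\in\M$ exactly when $f\circ F$
is constant. This gives (i).

A term of top degree of $F$ provides $e\in\M^2$ with $e\circ F=1$. The linear
map $\M\to V_F\oplus K$, $f\mapsto(\bar f,\langle f,F\rangle)$, is
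multiplicative and has kernel $\Ann(F)$. It is onto because $e\mapsto(0,1)$.
This gives (ii).

Finally $J_F=\Ann(F)+Ke$, which gives (iii).
\end{proof}

\section{Gorenstein algebras $A_F$, $A_G$ with $\deg(F-G)\le2$}

In this section the socle degree is arbitrary. We begin with an example
showing the limits of what can be true.

\begin{example}
Let $m=2$. The polynomials $y_1^3$ and $y_1^3+y_2^2$ define algebras of
lengths $4$ and $5$; the first polynomial is degenerate. The non-degenerate
polynomials $y_1^3y_2$ and $y_1^3y_2+y_2^3$ differ by a cubic, and they define
non-isomorphic algebras (\cite{ER}, Example 3.1).
\end{example}

\begin{remark}\label{root}
If $T$ is an invertible operator on a $K$-vector space of finite dimension
$d\ge1$, there is $p\in K[t]$ with $p(T)^2=T$ and $p(1)=1$. Indeed, for
$c\ne0$ the Taylor expansion of $\sqrt t$ at $c$ gives a square root of $t$
modulo $(t-c)^d$; at $c=1$ we take $\sqrt1=1$. The Chinese remainder theorem
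combines these roots, for $c=1$ and for the other eigenvalues $c$ of $T$,
into one polynomial $p$.
\end{remark}

\begin{theorem}\label{key}
Let $F,G\in P$ be non-degenerate polynomials of degree at least two. If
$\deg(F-G)\le2$, then $A_F\simeq A_G$ as $K$-algebras.
\end{theorem}

\begin{proof}
Both $J_F$ and $J_G$ lie in $\M^2$, and $f\circ(F-G)$ is constant for every
$f\in\M^2$. Hence $J_F=J_G$. So $b_F$ and $b_G$ are non-singular symmetric
forms on the same algebra $V$, and
$$
b_G(u,v)=b_F(Tu,v)
$$
for an invertible operator $T$ on $V$, self-adjoint with respect to $b_F$.
Since $\M^3\circ(F-G)=0$, we have $b_G(uv,w)=b_F(uv,w)$ for all $u,v,w\in V$.
In other words, $T(uv)=uv$.

Let $S=p(T)$, with $p$ as in Remark \ref{root}. Then $S$ is self-adjoint and
invertible, $S^2=T$, and $S$ fixes every vector fixed by $T$. Therefore
\begin{equation}\label{S}
b_F(Su,Sv)=b_G(u,v),\qquad S(uv)=uv.
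\end{equation}
For every $w\in V$,
$$
b_F\bigl((Su)v,w\bigr)=b_F(Su,vw)=b_F\bigl(u,S(vw)\bigr)
=b_F(u,vw)=b_F(uv,w),
$$
so $(Su)v=uv$. Using this twice, we get
\begin{equation}\label{mult}
(Su)(Sv)=uv=S(uv).
\end{equation}
By \eqref{S}, \eqref{mult} and Lemma \ref{form}(ii), the map
$(u,\alpha)\mapsto(Su,\alpha)$ is a multiplicative linear bijection from the
maximal ideal of $A_G$ to that of $A_F$. Extend it by $1\mapsto1$.
\end{proof}

\section{Gorenstein algebras with Hilbert function $\{1,m,n,1\}$}

Let $C\in K[y_1,\dots,y_n]$ be a non-zero cubic form. Its annihilator is
homogeneous, so $C$ is non-degenerate in these $n$ variables exactly when no
non-zero linear form in $x_1,\dots,x_n$ kills it. In that case the first
derivatives of $C$ are linearly independent. Moreover its second derivatives
span $\langle y_1,\dots,y_n\rangle_K$, because a linear form which kills all
of them kills $C$. Here $\langle\ \rangle_K$ denotes the linear span.

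\begin{theorem}[\cite{ER}, Theorems 3.3 and 4.1]\label{main}
For a $K$-algebra $A$ and positive integers $m,n$, conditions (a) and (b) are
equivalent.
\begin{enumerate}
\item[(a)] $A$ is local, Artinian and Gorenstein, and its Hilbert function is
$\{1,m,n,1\}$.
\item[(b)] $m\ge n$, and there is a non-degenerate cubic form
$C\in K[y_1,\dots,y_n]$ such that $A\simeq A_F$ for
$$F=C+y_{n+1}^2+\dots+y_m^2.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (b). Then $A_F$ is Gorenstein of socle degree three, and the
observations above give
\begin{equation}\label{powers}
\begin{aligned}
\M^3\circ F&=K,\\
\M^2\circ F&=\langle 1,y_1,\dots,y_n\rangle_K,\\
\M\circ F&=\langle 1,y_1,\dots,y_m,
\partial_{y_1}C,\dots,\partial_{y_n}C\rangle_K.
\end{aligned}
\end{equation}
These spaces have dimensions $1$, $1+n$ and $1+m+n$, which proves (a).

Assume (a). Then $A\simeq A_G$ for a non-degenerate $G\in P$ of degree three.
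Let $C$ be the cubic part of $G$. Choose linear coordinates so that
$x_{r+1},\dots,x_m$ span the space of linear forms killing $C$. Then $C$ is a
non-degenerate form in $y_1,\dots,y_r$. Put $F=C+y_{r+1}^2+\dots+y_m^2$. By
the first part of the proof, $A_F$ has Hilbert function $\{1,m,r,1\}$, so $F$
is non-degenerate. Theorem \ref{key} gives $A_G\simeq A_F$, and comparing
Hilbert functions gives $r=n$.
\end{proof}

\begin{corollary}\label{graded}
An Artinian Gorenstein local $K$-algebra $(A,\m)$ with Hilbert function
$\{1,n,n,1\}$ is isomorphic to $\gr_\m(A)$.
\end{corollary}

\begin{proof}
Here $A\simeq A_C$, and $A_C$ is standard graded because $C$ is homogeneous.
\end{proof}

\begin{remark}
In the situation of Corollary \ref{graded} the square root is explicit. The
subspace $\m^2/\m^3$ of $V=\m/\m^3$ is isotropic of half the dimension, so it
is its own orthogonal. The self-adjoint operator $T-1$ kills this subspace,
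and hence maps $V$ into it. Thus $(T-1)^2=0$, and we may take $S=(1+T)/2$.
This corresponds to the division by two in \cite{Je}, Example 2.16.
\end{remark}

It remains to see that the algebra determines the cubic.

\begin{corollary}\label{cubics}
Fix $m\ge n\ge1$. The assignment $C\mapsto A_{C+y_{n+1}^2+\dots+y_m^2}$
induces a bijection from the projective equivalence classes of hypersurfaces
$V(C)\subset\mathbb P^{n-1}_K$, with $C$ a non-degenerate cubic form, to the
isomorphism classes of Artinian Gorenstein local $K$-algebras with Hilbert
function $\{1,m,n,1\}$.
\end{corollary}

\begin{proof}
Projective equivalence means equality of the forms up to a linear change of
$y_1,\dots,y_n$ and a non-zero scalar. The scalar is a cube, so it can be
absorbed in the linear change. Hence the map on classes is well defined, and
it is onto by Theorem \ref{main}.

Let $(A,\m)$ be the algebra assigned to $C$, with $F$ as in Theorem
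\ref{main}. The map
$$
\m/(0:\m^2)\longrightarrow\m^3,\qquad \bar z\longmapsto z^3,
$$
is defined in terms of $A$ alone. By \eqref{powers}, the classes of
$x_1,\dots,x_n$ are a basis of its source, and $f\mapsto f\circ F$ identifies
its target with $K$. In these coordinates the map is
$$
(a_1x_1+\dots+a_nx_n)^3\circ F=6\,C(a_1,\dots,a_n).
$$
So $A$ determines $C$ up to a linear change of variables and a non-zero
scalar.
\end{proof}

Elias and Rossi also phrase the classification through Iarrobino's graded
Gorenstein quotient $Q_A(0)$ of $\gr_\m(A)$. For this reformulation only, we
use the following description: if $A=A_F$ and $F_s$ is the form of top degree
of $F$, then $Q_A(0)\simeq A_{F_s}$ (\cite{Ia}, Lemma 1.10).

\begin{corollary}
Two Artinian Gorenstein local $K$-algebras $A$ and $B$ with Hilbert function
$\{1,m,n,1\}$ are isomorphic exactly when $Q_A(0)\simeq Q_B(0)$.
\end{corollary}

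\begin{proof}
Let $C$ and $C'$ be cubics given by Theorem \ref{main} for $A$ and $B$. Then
$Q_A(0)\simeq A_C$ and $Q_B(0)\simeq A_{C'}$. By Corollary \ref{cubics},
applied to the pairs $(m,n)$ and $(n,n)$, each of the two conditions says
that $V(C)$ and $V(C')$ are projectively equivalent.
\end{proof}

\end{document}
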